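\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\bF}{\mathbf F}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Schauder bases of exponentials for Cantor measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $L^2$ of the middle-third Cantor measure has a Schauder basis of exponentials. The frequencies are integers, taken in increasing order, and they may grow as fast as one likes. The basis constant can be arbitrarily close to one, although the space contains no three orthogonal exponentials. More generally, a compactly supported measure on $\R$ has a Schauder basis of exponentials whenever some weak limit of exponentials has constant modulus strictly between zero and one. In particular, a self-similar measure has arbitrarily sparse bases of exponentials if and only if its Fourier transform does not vanish at infinity.
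\end{abstract}

\maketitle

\section{Introduction}

This paper gives every square-integrable function on the middle-third Cantor set a unique, norm-convergent Fourier series. The question belongs to the wider problem of deciding for which measures $\mu$ the space $L^2(\mu)$ has a coordinate system made of exponentials. The answer depends on whether one asks for an orthonormal basis, a frame, or a Schauder basis.

Jorgensen and Pedersen~\cite{JP} discovered that the Cantor measure with ratio $1/4$ has an orthonormal basis of exponentials. They also showed that for the middle-third measure $\mu_3$, no three exponentials are mutually orthogonal. Strichartz~\cite{Str} then asked whether $L^2(\mu_3)$ has a frame of exponentials. A negative answer, which also rules out Riesz bases, has been announced by de Dios Pont, Liehr and Taylor~\cite{DLT}; we make no use of it. Earlier, Dutkay and Lai~\cite{DL} had excluded frames for non-overlapping self-similar measures with a common contraction ratio and unequal weights.

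The known positive results for $\mu_3$ each provide one half of the basis property. Dutkay, Han and Weber~\cite{DHW} constructed Riesz sequences of exponentials. These give unique expansions, but only on their closed span. Poltoratskii~\cite{Pol} and Herr and Weber~\cite{HW} showed that, for a singular measure $\mu$ on $[0,1)$, every $f\in L^2(\mu)$ is the sum of a norm-convergent series $\sum_{n\ge0}c_ne^{2\pi inx}$. The coefficients in such a series are far from unique. To our knowledge, it has remained open whether existence and uniqueness can hold together, that is, whether $L^2(\mu_3)$ has a Schauder basis of exponentials.

Conditional bases of exponentials have recently been found in two other settings. Semenov~\cite{Sem} constructed one on an interval. Freeman, Liehr and Taylor~\cite[Theorem~14.1]{FLT} constructed an integrable weight $w$ on $\R$ for which $L^2(w)$ has an almost monotone basis of exponentials, and deduced that $L^2(\R)$ has a basis of translates. Their method is our starting point. It alters the weight at every stage, however, and so says nothing about a measure given in advance. We show that a singular measure can supply by itself everything that those alterations were used for.

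\subsection{Main results}

We write $e_t(x)=e^{itx}$ and $\widehat\mu(t)=\int e_t\,d\mu$. A sequence $(x_n)$ is a \emph{Schauder basis} of $L^2(\mu)$ if each $f$ has exactly one norm-convergent expansion $f=\sum_na_nx_n$. Its \emph{basis constant} is the least $K$ such that
\[
\Big\|\sum_{n\le k}a_nx_n\Big\|\le K\Big\|\sum_{n\le l}a_nx_n\Big\|
\quad\text{for all }k\le l\text{ and all scalars }a_n.
\]
The same definition applies to finite sequences. A complete sequence of nonzero vectors is a Schauder basis exactly when $K<\infty$.

Throughout, $(R_n)$ is an arbitrary sequence of numbers $R_n\ge1$. It prescribes how sparse the frequencies should be.

\begin{theorem}\label{thm:cantor}
Let $\mu_3$ be the middle-third Cantor measure and let $\varepsilon>0$. There are integers $0=k_1<k_2<\cdots$ with $k_{n+1}\ge R_n(1+k_n)$ such that $(e^{2\pi ik_nx})_{n\ge1}$ is a Schauder basis of $L^2(\mu_3)$ with basis constant less than $1+\varepsilon$.
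\end{theorem}

The bound on the constant is optimal. A basis of a Hilbert space with constant one is orthogonal, and this is excluded by~\cite{JP}.

If real frequencies are allowed, the construction needs only one property of the measure:
\begin{equation}\label{eq:W}\tag{W}
\parbox{0.82\textwidth}{some sequence of exponentials converges weakly in $L^2(\mu)$ to a function whose modulus equals a constant in $(0,1)$ almost everywhere.}
\end{equation}

\begin{theorem}\label{thm:general}
Let $\mu$ be a compactly supported probability measure on $\R$ that satisfies \eqref{eq:W}. Then $L^2(\mu)$ has a Schauder basis $(e_{\lambda_n})_{n\ge1}$ with
\begin{equation}\label{eq:growth}
\lambda_1=0,\qquad \lambda_{n+1}\ge R_n(1+\lambda_n).
\end{equation}
If $\mu$ is symmetric about a point, the basis constant can be taken arbitrarily close to one.
\end{theorem}

A probability measure $\mu$ is \emph{self-similar} if it is not a point mass and $\mu=\sum_{i=1}^Np_i\,\mu\circ S_i^{-1}$, where $p_i>0$ and $S_i(x)=r_ix+a_i$ with $0<|r_i|<1$. No separation condition is imposed. In this class the hypothesis is also necessary for sparse bases.

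\begin{theorem}\label{thm:selfsimilar}
For a self-similar measure $\mu$ on $\R$, the following are equivalent.
\begin{enumerate}
\item $\widehat\mu$ does not tend to zero at infinity.
\item For every sequence $(R_n)$, the space $L^2(\mu)$ has a Schauder basis of exponentials satisfying \eqref{eq:growth}.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (1) holds for every singular self-similar measure with maps $(x+d_i)/b$, where $b\ge2$ and the $d_i$ are integers, whatever the weights. Indeed, $\widehat\mu(2\pi kb^n)=\widehat\mu(2\pi k)$ for integers $k$, and these numbers cannot vanish for all $k\ne0$. By the theorems of Erd\H os and Salem~\cite{Sal}, the Bernoulli convolution with ratio $1/\theta$ satisfies (1) exactly when $\theta\ne2$ is a Pisot number.

Theorem~\ref{thm:general} also covers every nonatomic measure on $[0,1)$, other than Lebesgue measure, that is invariant and weakly mixing under $x\mapsto bx$ mod $1$. In that case a subsequence of $(e_{2\pi kb^n})_n$ tends weakly to the constant $\widehat\mu(2\pi k)$. Finally, \eqref{eq:W} passes from $\mu$ to every probability measure absolutely continuous with respect to $\mu$.
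\end{remark}

\begin{remark}
We do not decide whether singular self-similar measures with $\widehat\mu\to0$ have Schauder bases of exponentials. Theorem~\ref{thm:selfsimilar} shows only that such bases cannot be arbitrarily sparse.
\end{remark}

\subsection{Notation}

We put $H=L^2(\mu)$, with inner product linear in the first variable. The orthogonal projection onto a closed subspace $U$ is $P_U$, and $[v_1,\ldots,v_n]$ is the linear span of $v_1,\ldots,v_n$. For subspaces, $U_n\to U$ means that $P_{U_n}\to P_U$ strongly. The $\ell^2$ norm of a vector of coefficients is $\norm{\cdot}_2$.

\subsection{Borrowed ideas}

The architecture of the proof is that of \cite[Sections~14--18]{FLT}. From there we take the use of independent auxiliary variables that are later replaced by fast oscillations, the accumulation of small gains through independent copies, the search for new characters that see the residual but not the old span, and the final induction. Lemma~\ref{lem:tree} is a tree analogue of \cite[Proposition~3.1]{FLT}. Its repeated use of the same vectors in Section~\ref{sec:stage} goes back to Pe\l czy\'nski~\cite{Pel}. Weak limits of characters, and zero--one arguments for their moduli, are classical; see~\cite{HMP}. Section~\ref{ss:integer} uses the M\"obius net of projective geometry.

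The new ingredients are Lemma~\ref{lem:split} and Sections~\ref{sec:limits} and~\ref{sec:vector}. They single out one direction without changing the measure.

\section{Outline of the construction}

The basis is built in finite stages. Let $E$ be the span of the exponentials chosen so far, let $f$ be an exponential that we wish to approximate, and put $r=f-P_Ef$. We must append exponentials whose span is almost orthogonal to $E$, which reduce the error $\norm r$ by a fixed factor, and which have a good basis constant among themselves.

Property \eqref{eq:W} provides exponentials that imitate independent biased signs. We may therefore work in $H\otimes\mathcal K$, where $\mathcal K$ is the $L^2$ space of finitely many such signs, with products of exponentials and Walsh functions. Section~\ref{sec:signs} brings these products back to the line.

The main difficulty is to approximate $r$ while staying almost orthogonal to $E$. We show that $[r]$ is a strong limit of spans of exponentials. The tool is a pair of spans $W_1,W_2$ of Walsh functions. Each of them is almost orthogonal to the constant function, yet $W_1+W_2$ almost contains it. If $V_1$ and $V_2$ are spans of exponentials, then
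\[
V_1\otimes W_1+V_2\otimes W_2
\]
comes close to $v\otimes1$ only for $v$ near $V_1\cap V_2$. Hence strong limits of spans of exponentials are closed under intersection.

To produce $r$ by intersections, we need linear relations between exponentials. For a general measure we use approximate relations, which come from orthogonal polynomials. For $\mu_3$ we use exact relations between residue classes of integers modulo powers of three.

This yields a span $V$ of exponentials that almost contains $r$ and is almost orthogonal to $E$. Its exponentials may be very badly conditioned. In Section~\ref{sec:stage} we multiply them by Walsh functions to get an almost monotone basic sequence in $V\otimes\mathcal K$ that still captures a fixed fraction of $r$.

\section{Auxiliary signs}\label{sec:signs}

In Sections~\ref{sec:signs}--\ref{sec:stage}, $\mu$ is a compactly supported probability measure and $\Gamma$ is either $\R$ or $2\pi\Z$. All exponentials have frequencies in $\Gamma$. We assume that they are complete in $H$ and that they satisfy \eqref{eq:W}, with weak limit $\varphi$. We put
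\[
c=|\varphi|^2\in(0,1).
\]

At an atom, weak convergence would force $|\varphi|=1$. Thus $\mu$ has no atoms, and its support has an accumulation point. Since exponential polynomials are entire, the functions $x^ke_t$ are linearly independent in $H$. On the unit ball of $L^\infty(\mu)$, the weak topology of $H$ is metrizable and agrees with the weak$^*$ topology.

\begin{lemma}\label{lem:constants}
Each constant $m\in\{c,c^2,\ldots\}$ is the weak limit of a sequence $e_{t_k}$ with $t_k\to+\infty$. The zero function is also a weak limit of exponentials.
\end{lemma}

\begin{proof}
The weak closure of the exponentials is closed under conjugation. It is closed under products, because multiplication is separately weakly continuous on the unit ball of $L^\infty(\mu)$. Hence it contains $c=\varphi\overline\varphi$, the powers of $c$, and their limit $0$. If $e_{t_k}\to m$, then $|t_k|\to\infty$, since a convergent subsequence of $(t_k)$ would give a limit of modulus one. As $m$ is real, we may replace $t_k$ by $|t_k|$.
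\end{proof}

By \emph{signs} we mean finitely many independent random variables $\zeta_1,\ldots,\zeta_p$ with values $\pm1$ and means $m_i\in\{c,c^2,\ldots\}$. Their $L^2$ space is denoted by $\mathcal K$. The \emph{Walsh functions} $\chi_A=\prod_{i\in A}\zeta_i$ are linearly independent, and
\[
\ip{\chi_A}{\chi_B}=\prod_{i\in A\triangle B}m_i.
\]
We call the vectors $e_t\otimes\chi_A\in H\otimes\mathcal K$ \emph{product characters}.

\begin{lemma}\label{lem:transfer}
There are positive $\xi_1^{(n)},\ldots,\xi_p^{(n)}\in\Gamma$ with $\xi_1^{(n)}\to\infty$ and $\xi_{i+1}^{(n)}/\xi_i^{(n)}\to\infty$ such that, with $\xi_A^{(n)}=\sum_{i\in A}\xi_i^{(n)}$,
\[
\big\langle fe_{\xi_A^{(n)}},\,ge_{\xi_B^{(n)}}\big\rangle\longrightarrow\ip{f\otimes\chi_A}{g\otimes\chi_B}
\]
for all $f,g\in H$ and all $A,B\subset\{1,\ldots,p\}$.
\end{lemma}

\begin{proof}
It suffices to arrange that, for each $\sigma\in\{-1,0,1\}^p$, the exponential with frequency $\sum_i\sigma_i\xi_i^{(n)}$ tends weakly to $\prod_im_i^{|\sigma_i|}$. We argue by induction on $p$. Suppose that the first $p-1$ sequences have been chosen, and fix $n$. They give finitely many exponentials $u$, one for each choice of $\sigma_1,\ldots,\sigma_{p-1}$. Along the sequence provided by Lemma~\ref{lem:constants} for $m_p$, we have $ue_{\pm t_k}\to m_pu$ weakly. We take $\xi_p^{(n)}=t_k$, with $k$ so large that all these functions lie within $1/n$ of their limits in a fixed metric for the weak topology. We also require $t_k\ge n$ and, if $p>1$, $t_k\ge n\xi_{p-1}^{(n)}$.
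\end{proof}

Consider a finite ordered family of distinct product characters $e_{t_j}\otimes\chi_{A_j}$, with span $\bF$. Let $F_n$ be the span of the exponentials with frequencies $t_j+\xi_{A_j}^{(n)}$. Their Gram matrices converge to that of the product characters, which is positive definite. Therefore their basis constants converge to the basis constant of the product characters, and
\begin{equation}\label{eq:transfer}
\ip{P_{F_n}f}{g}\longrightarrow\ip{P_{\bF}(f\otimes1)}{g\otimes1}\qquad(f,g\in H).
\end{equation}

\section{Two finite constructions for the constant function}

This section involves only signs and Walsh functions.

\subsection{Splitting the constant between two spans}

\begin{lemma}\label{lem:split}
There is a constant $C$, depending only on $c$, with the following property. For each $0<\eta<1$ there is $\delta_0(\eta)>0$ such that, whenever $0<\delta\le\delta_0(\eta)$, one can find signs, spans $W_1,W_2$ of Walsh functions, and $f_i\in W_i$ with
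\[
\norm{1-f_1-f_2}\le\eta,\qquad \norm{f_2}\le C/\delta,\qquad \norm{P_{W_i}1}\le C\delta\quad(i=1,2).
\]
\end{lemma}

\begin{proof}
Take $2k+1$ signs of mean $c$. Let $X_l$ be the span of the $\chi_A$ with $|A|=l$, and let $S_l$ be their sum. Passing to complements preserves $|A\triangle B|$, so $\norm{S_k}=\norm{S_{k+1}}$. We consider the unit vectors
\[
u=S_k/\norm{S_k},\qquad v=S_{k+1}/\norm{S_k}.
\]

We first show that they are nearly equal. Fix $A$ with $|A|=k$, and put $z=e^{i\phi}$ and $\rho(\phi)=|1+cz|^2$. Then
\[
\sum_B\ip{\chi_A}{\chi_B}z^{|B|}=(c+z)^k(1+cz)^{k+1}=z^k\rho(\phi)^k(1+cz).
\]
The coefficients of $z^k$ and $z^{k+1}$ are $\ip{\chi_A}{S_k}$ and $\ip{\chi_A}{S_{k+1}}$. They equal the averages over $\phi$ of $\rho^k(1+c\cos\phi)$ and $\rho^k(c+\cos\phi)$, respectively. Hence $\ip uv=1-\gamma_k$, where
\[
\gamma_k=(1-c)\,\frac{\int_{-\pi}^\pi\rho^k(1-\cos\phi)\,d\phi}{\int_{-\pi}^\pi\rho^k(1+c\cos\phi)\,d\phi}>0.
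\]
The function $\rho$ attains its maximum only at $\phi=0$, so $\gamma_k\to0$. Since $(1-c)^2\le\rho\le(1+c)^2$, we also have $\gamma_k\ge q\gamma_{k-1}$, where $q=(1-c)^2/(1+c)^2$.

The means of $u$ and $v$, on the other hand, differ by a fixed factor. If $\beta=\E u>0$, then $\E v=c\beta$. In particular,
\begin{equation}\label{eq:beta}
(1-c)^2\beta^2\le\norm{u-v}^2=2\gamma_k.
\end{equation}
The projections of $1$ onto $X_k$ and $X_{k+1}$ are invariant under permutations of the signs. They are therefore multiples of $u$ and $v$, with norms $\beta$ and $c\beta$. If $\beta^2\le1/2$, it follows that
\begin{equation}\label{eq:meanvar}
|\E g|^2\le2\beta^2\Var g\qquad(g\in X_k\cup X_{k+1}).
\end{equation}

Now let $k\ge1$ be the least integer with $\gamma_k\le\eta^2\delta^2$. For small $\delta$ we have $k\ge2$, and so
\[
q\eta^2\delta^2\le\gamma_k\le\eta^2\delta^2.
\]
By \eqref{eq:beta}, we also have $\beta^2\le1/2$ for small $\delta$, and there is an integer $N\ge1$ with
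\[
\frac{2\gamma_k}{\eta^2(1-c)^2}\le N\beta^2\le\frac{4\gamma_k}{\eta^2(1-c)^2}.
\]
Take $N$ independent copies of the $2k+1$ signs. Let $W_1$ be the sum of the copies of $X_k$, and $W_2$ the sum of the copies of $X_{k+1}$. With $u_l,v_l$ denoting the copies of $u,v$, put
\[
f_1=\frac{1}{N(1-c)\beta}\sum_{l=1}^Nu_l,\qquad f_2=-\frac{1}{N(1-c)\beta}\sum_{l=1}^Nv_l.
\]
Then $f_1+f_2$ has mean one and variance at most $2\gamma_k/(N(1-c)^2\beta^2)\le\eta^2$. Similarly,
\[
\norm{f_2}^2\le\frac{c^2}{(1-c)^2}+\frac1{N(1-c)^2\beta^2}\le\frac{1}{(1-c)^2}+\frac1{2q\delta^2}.
\]
Finally, each $g\in W_i$ is a sum of $N$ independent terms $g_l$ satisfying \eqref{eq:meanvar}. Thus
\[
|\E g|^2\le N\sum_l|\E g_l|^2\le2N\beta^2\Var g\le\frac{8\delta^2}{(1-c)^2}\norm g^2.
\]
This proves the bound on $P_{W_i}1$. We take $\delta_0(\eta)\le1$.
\end{proof}

\subsection{An almost monotone basis with small coefficients}

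\begin{lemma}\label{lem:tree}
Let $0<\alpha\le1$ and $\beta>0$. There are signs, Walsh functions $\psi_1,\ldots,\psi_N$ with basis constant at most $\sqrt{1+144\alpha}$, and a combination $g=\sum_lb_l\psi_l$ such that
\[
\norm g=1,\qquad |\E g|^2\ge\alpha/3,\qquad \norm b_2\le\beta.
\]
\end{lemma}

\begin{proof}
Choose $m\in\{c,c^2,\ldots\}$ with $m^2/(1-m^2)\le\alpha/8$, and fix a large integer $n$. We will choose integers $N_0=1$ and $N_h=D_hN_{h-1}$ for $1\le h\le n$. Put
\[
w_h=(1-m^2)m^{2h}N_h\quad(h<n),\qquad w_n=m^{2n}N_n,\qquad s_h=w_0+\cdots+w_h.
\]
The quotient $w_h/D_h$ does not depend on $D_h$ and is at most $\alpha s_{h-1}/8$. Let $D_h$ be the least integer for which $w_h\ge\alpha s_{h-1}/2$. Then
\begin{equation}\label{eq:weights}
D_h\ge4,\qquad \alpha s_{h-1}/2\le w_h\le\alpha s_{h-1}\qquad(1\le h\le n).
\end{equation}

Let $N=N_n$, and divide $\{1,\ldots,N\}$ into consecutive blocks of length $N_h$, called blocks of height $h$. Attach a separate sign of mean $m$ to each block of height less than $n$. Let $\psi_l$ be the product of the $n$ signs attached to the blocks containing $l$. Then $\E\psi_l=m^n$. Also $\ip{\psi_l}{\psi_{l'}}=m^{2h}$, where $h$ is the least height of a block containing both $l$ and $l'$.

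Let $M_h$ be the operator on $\C^N$ that averages over blocks of height $h$. Put $M_{n+1}=0$ and $\Delta_j=M_j-M_{j+1}$. The formula for the inner products gives
\begin{equation}\label{eq:treenorm}
\Big\|\sum_la_l\psi_l\Big\|^2=\sum_{h=0}^nw_h\norm{M_ha}_2^2=\sum_{j=0}^ns_j\norm{\Delta_ja}_2^2.
\end{equation}

Fix $l_0$, and let $a'$ be the restriction of $a$ to $[1,l_0]$. Let $B_h$ be the block of height $h$ containing $l_0$, and put $y_h=N_h^{-1/2}\1_{B_h\cap[1,l_0]}$. Then $\norm{a'}_2\le\norm a_2$ and
\begin{equation}\label{eq:cut}
\norm{M_ha'}_2^2\le\norm{M_ha}_2^2+|\ip a{y_h}|^2\qquad(1\le h\le n).
\end{equation}
If $j<h$, then $y_h$ is constant on every block of height $j+1$ other than $B_{j+1}$. Hence $\norm{\Delta_jy_h}_2\le(N_{j+1}/N_h)^{1/2}$. If $j\ge h$, then $\norm{\Delta_jy_h}_2\le\norm{M_jy_h}_2\le(N_h/N_j)^{1/2}$. In both cases,
\[
\norm{\Delta_jy_h}_2\le2\cdot2^{-|j-h|}.
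\]
By \eqref{eq:weights}, we have $w_h\le\alpha2^{|j-h|}s_j$ for $h\ge1$ and all $j$. Therefore
\[
\sqrt{w_h}\,|\ip a{y_h}|\le2\sqrt\alpha\sum_j2^{-|j-h|/2}\sqrt{s_j}\,\norm{\Delta_ja}_2.
\]
Since $\sum_{k\in\Z}2^{-|k|/2}<6$, Young's inequality gives
\[
\sum_{h\ge1}w_h|\ip a{y_h}|^2\le144\alpha\sum_js_j\norm{\Delta_ja}_2^2.
\]
Together with \eqref{eq:treenorm} and \eqref{eq:cut}, this bounds the basis constant.

Finally, take $b_l=(Ns_n)^{-1/2}$ for all $l$. Then $\norm g=1$ by \eqref{eq:treenorm}, and $|\E g|^2=w_n/s_n\ge\alpha/3$ by \eqref{eq:weights}. Moreover,
\[
\norm b_2^{-2}=s_n\ge(1-m^2)(1+\alpha/2)^n,
\]
which exceeds $\beta^{-2}$ when $n$ is large.
\end{proof}

\section{Strong limits of spans of exponentials}\label{sec:limits}

An \emph{exponential subspace} is the span of finitely many exponentials. Let $\mathcal A$ be the closure, in the weak operator topology, of the orthogonal projections onto exponential subspaces. It is a compact metrizable set of positive contractions. We call a closed subspace $U$ \emph{attainable} if $P_U\in\mathcal A$. A vector is attainable if its span is.

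Projections that converge weakly to a projection converge strongly. Thus $U$ is attainable exactly when $F_n\to U$ for some exponential subspaces $F_n$. The closed span of any set of exponentials is attainable. So is any strong limit of attainable subspaces, and in particular any norm limit of attainable vectors.

We will also use the following test. Suppose that $T_n\in\mathcal A$ satisfy
\begin{equation}\label{eq:test}
(I-T_n)^{1/2}u\to0\quad(u\in U),\qquad T_n^{1/2}h\to0\quad(h\in U^\perp).
\end{equation}
Then $T_n\to P_U$ strongly, so $U$ is attainable. It is enough to check the second condition on a dense subset of $U^\perp$.

\subsection{Sums}

\begin{lemma}\label{lem:sum}
The span of finitely many attainable vectors is attainable.
\end{lemma}

\begin{proof}
Suppose that $U_n\to U$, and that $Y$ is finite-dimensional with $Y\cap U=\{0\}$. The maps $(I-P_{U_n})|_Y$ converge to the injective map $(I-P_U)|_Y$. The space $Y+U_n$ is the orthogonal sum of $U_n$ and $(I-P_{U_n})Y$. Hence $Y\cap U_n=\{0\}$ for large $n$, and $Y+U_n\to Y+U$.

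Now let $Y$ and $U$ be finite-dimensional and attainable, with $Y\cap U=\{0\}$. Choose exponential subspaces $F_n\to U$ and $G_k\to Y$. By the preceding paragraph, $Y+F_n\to Y+U$ and $Y\cap F_n=\{0\}$ for large $n$. For each such $n$, the same paragraph gives $F_n+G_k\to F_n+Y$ as $k\to\infty$. Thus $Y+U$ is attainable. The lemma follows by induction over a maximal linearly independent subfamily.
\end{proof}

\subsection{Intersections}

\begin{proposition}\label{prop:meet}
Let $V_1,V_2$ be attainable, and let $C,\eta,\delta$ be as in Lemma~\ref{lem:split}. There is $T\in\mathcal A$ such that
\begin{align}
\norm{(I-T)^{1/2}u_1}&\le\eta\norm{u_1}+C\delta^{-1}\norm{u_1-u_2}&&(u_i\in V_i),\label{eq:in}\\
\norm{T^{1/2}(h_1+h_2)}&\le C\delta(\norm{h_1}+\norm{h_2})&&(h_i\in V_i^\perp).\label{eq:out}
\end{align}
\end{proposition}

\begin{proof}
Assume first that $V_1$ and $V_2$ are exponential subspaces. Take $W_i$ and $f_i$ from Lemma~\ref{lem:split}. The space
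\[
\bF=V_1\otimes W_1+V_2\otimes W_2
\]
is spanned by product characters. By \eqref{eq:transfer}, the formula $\ip{Tf}g=\ip{P_{\bF}(f\otimes1)}{g\otimes1}$ defines an element $T$ of $\mathcal A$. It satisfies
\[
\norm{(I-T)^{1/2}f}=\dist(f\otimes1,\bF),\qquad\norm{T^{1/2}f}=\dist(f\otimes1,\bF^\perp).
\]
The vector $u_1\otimes f_1+u_2\otimes f_2$ lies in $\bF$ and differs from $u_1\otimes1$ by
\[
u_1\otimes(f_1+f_2-1)+(u_2-u_1)\otimes f_2.
\]
This gives \eqref{eq:in}. For \eqref{eq:out}, consider
\[
h_1\otimes(1-P_{W_2}1)+h_2\otimes(1-P_{W_1}1).
\]
Each of its two terms is orthogonal to both $V_1\otimes W_1$ and $V_2\otimes W_2$. Its distance from $(h_1+h_2)\otimes1$ is at most $C\delta(\norm{h_1}+\norm{h_2})$.

In general, choose exponential subspaces $V_i^n\to V_i$, and let $T_n$ be the operators just constructed. After passing to a subsequence, $T_n\to T\in\mathcal A$ in the weak operator topology. Apply the two estimates for $T_n$ to the vectors $P_{V_i^n}u_i$ and $(I-P_{V_i^n})h_i$. These converge in norm to $u_i$ and $h_i$, so the estimates pass to the limit.
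\end{proof}

\begin{corollary}\label{cor:meet}
The intersection of two attainable subspaces is attainable.
\end{corollary}

\begin{proof}
Let $\eta$ and $\delta$ tend to zero in Proposition~\ref{prop:meet}, and take $u_1=u_2$ in \eqref{eq:in}. Since $V_1^\perp+V_2^\perp$ is dense in $(V_1\cap V_2)^\perp$, the test \eqref{eq:test} applies.
\end{proof}

\begin{corollary}\label{cor:two}
Let $v_1,\ldots,v_d$ be linearly independent attainable vectors, and let $a_1,\ldots,a_d$ be nonzero scalars. If $a_jv_j+a_{j+1}v_{j+1}$ is attainable for each $j<d$, then $\sum_ja_jv_j$ is attainable.
\end{corollary}

\begin{proof}
Let $U_j$ be the span of $a_jv_j+a_{j+1}v_{j+1}$ and the vectors $v_l$ with $l\ne j,j+1$. It is attainable by Lemma~\ref{lem:sum}. The intersection of the $U_j$ is spanned by $\sum_ja_jv_j$.
\end{proof}

\section{Attaining a prescribed vector}\label{sec:vector}

\subsection{Real frequencies and real coefficients}

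In this subsection and the next, $\Gamma=\R$. Suppose that $\mu$ is supported in $[-L,L]$. Let $\pi_n$ be the monic orthogonal polynomial of degree $n$ for $\mu$. Its zeros $x_1,\ldots,x_n$ are simple and lie in $[-L,L]$; see~\cite{Sz}. We denote their arithmetic mean by $z_n$. Comparing coefficients in the three-term recurrence gives
\[
(n+1)z_{n+1}=nz_n+\frac{\int x\pi_n^2\,d\mu}{\int\pi_n^2\,d\mu},
\]
so $z_{n+1}-z_n\to0$. If $\mu$ is symmetric about a point, every $z_n$ equals that point.

Let $\mathcal P_n$ be the space of polynomials of degree less than $n$. The next lemma says that, modulo $\mathcal P_n$, all exponentials of bounded frequency are nearly parallel.

\begin{lemma}\label{lem:parallel}
Uniformly for $t$ in a bounded set,
\[
(I-P_{\mathcal P_n})e_t=\frac{(it)^n}{n!}\big(e^{itz_n}\pi_n+\rho_{n,t}\big),\qquad\norm{\rho_{n,t}}=o(\norm{\pi_n}).
\]
\end{lemma}

\begin{proof}
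Let $p\in\mathcal P_n$ interpolate $e_t$ at $x_1,\ldots,x_n$. By the Hermite--Genocchi formula for divided differences~\cite{dB},
\[
e_t(x)-p(x)=\pi_n(x)\,\frac{(it)^n}{n!}\,\E e^{itY},\qquad Y=\theta_0x+\sum_{j=1}^n\theta_jx_j,
\]
where $(\theta_0,\ldots,\theta_n)$ is uniformly distributed on the simplex. For $|x|\le L$, we have $|\E Y-z_n|\le2L/(n+1)$ and $\Var Y\le L^2/(n+2)$. Hence $\E e^{itY}=e^{itz_n}+O(n^{-1/2})$, uniformly in $x$ and in bounded $t$. Now apply $I-P_{\mathcal P_n}$, which annihilates $p$ and fixes $\pi_n$.
\end{proof}

\begin{proposition}\label{prop:real}
If $0$ is a limit point of $(z_n)$, then every finite combination of exponentials with real coefficients is attainable.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:two}, it suffices to treat $r=a_1e_{t_1}+a_2e_{t_2}$, where $t_1<t_2$ and $a_1,a_2$ are real and nonzero. Since $z_{n+1}-z_n\to0$, we can let $n$ run through a sequence along which $z_n\to0$ and $(-1)^n$ has the sign of $-a_2/a_1$. For each such $n$, choose $s_n\in(t_1,t_2)$ with
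\[
\Big(\frac{t_1-s_n}{t_2-s_n}\Big)^n=-\frac{a_2}{a_1}.
\]
We will apply Proposition~\ref{prop:meet} to
\[
V_1=[e_{t_1},e_{t_2}],\qquad V_2^n=e_{s_n}\mathcal P_n.
\]
The space $V_2^n$ is attainable. Indeed, taking divided differences in the frequency shows that it is the limit of the span of $e_{s_n+j\epsilon}$, $0\le j<n$, as $\epsilon\to0$.

Put
\[
y_n=\frac{e_{s_n}\pi_n}{\norm{\pi_n}},\qquad\sigma_{n,j}=\frac{(i(t_j-s_n))^n}{n!}\norm{\pi_n},\qquad\sigma_n=|\sigma_{n,1}|.
\]
Then $y_n$ is a unit vector orthogonal to $V_2^n$, and $0<\sigma_n\to0$. The choice of $s_n$ gives $a_1\sigma_{n,1}+a_2\sigma_{n,2}=0$. Multiplication by $e_{s_n}$ is unitary, so Lemma~\ref{lem:parallel} yields
\begin{equation}\label{eq:errors}
(I-P_{V_2^n})e_{t_j}=\sigma_{n,j}\,(y_n+o(1))\qquad(j=1,2).
\end{equation}
Consequently, $\dist(r,V_2^n)\le\kappa_n^2\sigma_n$ for some positive numbers $\kappa_n\to0$.

Set $\delta_n=\kappa_n\sigma_n$. Let $\eta_n\to0$ so slowly that $\delta_n\le\delta_0(\eta_n)$ for large $n$, and take $T_n$ from Proposition~\ref{prop:meet}. By \eqref{eq:in},
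\[
\norm{(I-T_n)^{1/2}r}\le\eta_n\norm r+C\kappa_n\longrightarrow0.
\]

Now fix $h\perp r$. Let $h_2^n=\theta_ny_n$, where $\overline{\theta_n}\,\sigma_{n,1}=\ip{e_{t_1}}h$. Since $a_1\ip{e_{t_1}}h+a_2\ip{e_{t_2}}h=0$, we also have $\overline{\theta_n}\,\sigma_{n,2}=\ip{e_{t_2}}h$. By \eqref{eq:errors},
\[
\ip{e_{t_j}}{h_2^n}=\overline{\theta_n}\,\sigma_{n,j}(1+o(1))\longrightarrow\ip{e_{t_j}}h\qquad(j=1,2).
\]
Thus $P_{V_1}(h-h_2^n)\to0$. Put $h_1^n=(I-P_{V_1})(h-h_2^n)$. Then $h_1^n+h_2^n\to h$, and both $h_1^n$ and $h_2^n$ have norm $O(1/\sigma_n)$. By \eqref{eq:out},
\[
\norm{T_n^{1/2}h}\le o(1)+O(\delta_n/\sigma_n)\longrightarrow0.
\]
The test \eqref{eq:test} shows that $r$ is attainable.
\end{proof}

\subsection{Complex coefficients}

For a finite combination $f$ of exponentials, let $Jf$ be obtained by conjugating its coefficients. Thus $Jf(x)=\overline{f(-x)}$.

\begin{proposition}\label{prop:complex}
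Suppose that $0$ is a limit point of $(z_n)$ and that $J$ is unbounded for the norm of $H$. Then every vector of $H$ is attainable.
\end{proposition}

\begin{proof}
By density, it suffices to treat a nonzero finite combination $r$ of exponentials. Choose finite combinations $f_n$ with $\norm{f_n}\to0$ and $\norm{Jf_n}\to\infty$. Multiplication by an exponential preserves norms and commutes with $J$. By the last assertion of Lemma~\ref{lem:constants}, we may therefore assume that $Jf_n/\norm{Jf_n}\to0$ weakly.

Put $r_n=r+f_n$ and $U_n=[r_n,Jr_n]$. This space is spanned by $r_n+Jr_n$ and $i(r_n-Jr_n)$, which have real coefficients. It is attainable by Proposition~\ref{prop:real} and Lemma~\ref{lem:sum}. Since $r_n\to r$ in norm and $Jr_n/\norm{Jr_n}\to0$ weakly, we have $U_n\to[r]$.
\end{proof}

\subsection{Integer frequencies for the middle-third measure}\label{ss:integer}

Let $\mu$ be the law of $x=\sum_{j\ge1}\omega_j3^{-j}$, where the $\omega_j$ are independent and equal $\pm1$ with probability $1/2$. This is $\mu_3$ translated to $[-1/2,1/2]$. We take $\Gamma=2\pi\Z$.

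The standing assumptions hold. The exponentials are complete, since the two endpoints carry no mass. The function $e_{2\pi3^k}$ depends only on the $\omega_j$ with $j>k$, and its mean is $\prod_{j\ge1}\cos(2\pi3^{-j})$. It therefore converges weakly to this constant, whose modulus lies in $(0,1)$.

\begin{proposition}\label{prop:integer}
In this setting, every $f\in H$ with $f(-x)=\overline{f(x)}$ is attainable.
\end{proposition}

\begin{proof}
Fix $m\ge2$. We have $H=H_{\le m}\otimes H_{>m}$, where the factors consist of the functions of $\omega_1,\ldots,\omega_m$ and of the remaining digits. For $\nu\in\Z$, put
\[
\Phi_m(\nu)=\prod_{j\le m}\exp(2\pi i\nu\omega_j3^{-j})\in H_{\le m}.
\]
The exponentials $e_{2\pi3^mk}$, $k\in\Z$, are complete in $H_{>m}$. Also $e_{2\pi\nu}$ is the product of $\Phi_m(\nu)$ and a unimodular element of $H_{>m}$. Hence $\Phi_m(\nu)\otimes H_{>m}$ is the closed span of the exponentials $e_{2\pi(\nu+3^mk)}$, $k\in\Z$.

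Let $\mathcal D_m$ be the set of the $2^m$ integers $\sum_{j=1}^md_j3^{j-1}$ with $d_j\in\{1,2\}$. We claim that the $\Phi_m(\nu)$, $\nu\in\mathcal D_m$, form a basis of $H_{\le m}$ in which all coordinates of the function $1$ are real and nonzero. We use induction, starting from $\mathcal D_0=\{0\}$ and $\Phi_0(0)=1$. For $\nu\in\mathcal D_{m-1}$ and $d=1,2$,
\[
\Phi_m(\nu+d3^{m-1})=\Phi_{m-1}(\nu)\,g_d,\qquad g_d=\cos\theta_d+i\omega_m\sin\theta_d,
\]
where $\theta_d=2\pi(\nu+d3^{m-1})/3^m$. Here $\theta_2-\theta_1=2\pi/3$. Also $\sin\theta_d\ne0$, because $0<\nu+d3^{m-1}<3^m$ and $3^m$ is odd. Thus $g_1,g_2$ form a basis of the functions of $\omega_m$, and
\[
1=\frac{g_1\sin\theta_2-g_2\sin\theta_1}{\sin(2\pi/3)}.
\]
The claim follows.

After multiplying these basis vectors by nonzero real numbers, we obtain a basis $v_1,\ldots,v_N$ of $H_{\le m}$ with $N=2^m\ge3$ and $\sum_iv_i=1$. Each $v_i\otimes H_{>m}$ is a closed span of exponentials. So is
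\[
Y_i=[1]+\sum_{j\ne i}v_j\otimes H_{>m}.
\]
Since $Y_i\cap(v_i\otimes H_{>m})=[v_i]$, Corollary~\ref{cor:meet} shows that each $v_i$ is attainable.

We now use Lemma~\ref{lem:sum} and Corollary~\ref{cor:meet} repeatedly. Intersecting $[v_i,v_j]$ with the span of $1$ and the remaining basis vectors shows that $v_i+v_j$ is attainable for $i\ne j$. For distinct $i,j,l$ and integers $a,b$, we have
\begin{align*}
[v_l-v_j]&=[v_i+v_l,\ v_i+v_j]\cap[v_j,v_l],\\
[v_i+av_j+v_l]&=[v_i+av_j,\ v_l]\cap[v_i+v_l,\ v_j],\\
[v_i+(a\pm1)v_j]&=[v_i+av_j+v_l,\ v_l\mp v_j]\cap[v_i,v_j],\\
[av_j+bv_l]&=[v_i+av_j,\ v_i-bv_l]\cap[v_j,v_l].
\end{align*}
By induction on $|a|$, the first three identities show that $v_i+av_j$ is attainable for all $a\in\Z$. The fourth then gives every integer combination of two basis vectors. By Corollary~\ref{cor:two}, every integer combination of $v_1,\ldots,v_N$ is attainable. Scaling and passing to limits gives every real combination.

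Each $v_i$ satisfies $v_i(-x)=\overline{v_i(x)}$. Hence the real combinations of the $v_i$ are exactly the elements of $H_{\le m}$ with this symmetry. The conditional expectation of $f$ onto $H_{\le m}$ is such an element, and it converges to $f$ as $m\to\infty$.
\end{proof}

\section{Extending a finite basis}\label{sec:stage}

We return to the general setting of Section~\ref{sec:signs}. From Section~\ref{sec:vector} we retain only the following property:
\begin{equation}\label{eq:R}\tag{R}
e_t-P_Ee_t\text{ is attainable for every exponential subspace $E$ and every }t\in\Gamma.
\end{equation}
Fix $0<\alpha\le1$ and put $K_*=\sqrt{1+144\alpha}$.

\begin{proposition}\label{prop:stage}
Assume \eqref{eq:R}. Let $0=\lambda_1<\cdots<\lambda_n$ belong to $\Gamma$, and suppose that $e_{\lambda_1},\ldots,e_{\lambda_n}$ have span $E$ and basis constant $K$. Let $f\notin E$ be an exponential, and let $\tau>0$. Then there are $\lambda_{n+1},\ldots,\lambda_{n'}\in\Gamma$ such that:
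\begin{enumerate}
\item $\lambda_{j+1}\ge R_j(1+\lambda_j)$ for $n\le j<n'$;
\item $e_{\lambda_1},\ldots,e_{\lambda_{n'}}$ have basis constant at most $(1+\tau)\max\{K,K_*\}$;
\item their span $E'$ satisfies $\dist(f,E')^2\le(1-\alpha/4)\dist(f,E)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $0<\sigma<1$ with $(1+\sigma)^{3/2}(1-\sigma)^{-1/2}<1+\tau$, and put $r=f-P_Ef$. The vector $r$ is attainable and orthogonal to the finite-dimensional space $E$. Hence there is an exponential subspace $V$ such that
\begin{equation}\label{eq:V}
\norm{P_Vu}\le\sigma\norm u\quad(u\in E),\qquad\norm{P_Vr}^2>\tfrac9{10}\norm r^2.
\end{equation}
Let $\phi_j=e_{t_j}$, $1\le j\le d$, be the exponentials spanning $V$, and write $v=P_Vr=\sum_jp_j\phi_j$.

\smallskip
\emph{The new vectors.} Choose $m\in\{c,c^2,\ldots\}$ with $m\sqrt{d/(1-m^2)}\le\sigma$. Then take $\psi_1,\ldots,\psi_N$ and $g=\sum_lb_l\psi_l$ from Lemma~\ref{lem:tree}, with a small $\beta$ to be fixed below. Introduce further independent signs $\zeta_{l,j}$ of mean $m$, and set
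\[
x_{l,j}=\phi_j\otimes\psi_l\zeta_{l,j}\qquad(1\le l\le N,\ 1\le j\le d).
\]
We order these product characters first by $l$ and then by $j$, and denote their span by $\bF$.

The vectors $\phi_j\otimes\psi_l(\zeta_{l,j}-m)$ are mutually orthogonal, with squared norm $1-m^2$. They are also orthogonal to every vector that does not depend on the signs $\zeta_{l,j}$. With $v_l=\sum_ja_{l,j}\phi_j$, it follows that
\begin{equation}\label{eq:newnorm}
\Big\|\sum_{l,j}a_{l,j}x_{l,j}\Big\|^2=(1-m^2)\norm a_2^2+m^2\Big\|\sum_lv_l\otimes\psi_l\Big\|^2.
\end{equation}

\smallskip
\emph{Partial sums.} Consider a partial sum ending at $(l_0,j_0)$. The first term of \eqref{eq:newnorm} can only decrease. In the second term, $\sum_lv_l\otimes\psi_l$ is replaced by
\[
\sum_{l<l_0}v_l\otimes\psi_l+v'\otimes\psi_{l_0},\qquad\text{where }\norm{v'}\le\sqrt d\,\norm a_2.
\]
Expanding the $v_l$ in an orthonormal basis of $V$, we see that the sum over $l<l_0$ has norm at most $K_*\norm{\sum_lv_l\otimes\psi_l}$. The basis constant of $(x_{l,j})$ is therefore at most
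\[
K_*+m\sqrt{d/(1-m^2)}\le(1+\sigma)K_*.
\]

Since $\bF\subset V\otimes\mathcal K$, the first inequality in \eqref{eq:V} gives $|\ip{u\otimes1}y|\le\sigma\norm u\norm y$ for $u\in E$ and $y\in\bF$. Thus $\norm{u\otimes1+y}^2$ lies between $1-\sigma$ and $1+\sigma$ times $\norm u^2+\norm y^2$. The list consisting of the $e_{\lambda_k}\otimes1$ followed by the $x_{l,j}$ consequently has basis constant at most
\begin{equation}\label{eq:newconstant}
\Big(\frac{1+\sigma}{1-\sigma}\Big)^{1/2}(1+\sigma)\max\{K,K_*\}<(1+\tau)\max\{K,K_*\}.
\end{equation}

\smallskip
\emph{Approximation.} Let $y=m^{-1}\sum_{l,j}b_lp_jx_{l,j}\in\bF$. Its mean with respect to the signs $\zeta_{l,j}$ is $v\otimes g$. Hence $|\ip{r\otimes1}y|=\norm v^2|\E g|$. By \eqref{eq:newnorm}, we have $\norm y^2\le\norm v^2+m^{-2}\beta^2\norm p_2^2$. Therefore
\begin{equation}\label{eq:capture}
\norm{P_{\bF}(r\otimes1)}^2\ge\frac{\alpha}{3}\cdot\frac{\norm v^4}{\norm v^2+m^{-2}\beta^2\norm p_2^2}>\frac\alpha4\norm r^2,
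\end{equation}
provided that $\beta$ is small enough. Such a choice is possible by \eqref{eq:V}, because $v$, $p$ and $m$ were fixed before $\beta$.

\smallskip
\emph{Returning to the line.} Number the signs so that those from Lemma~\ref{lem:tree} come first, followed by the $\zeta_{l,j}$ in the order of the $x_{l,j}$. Apply Lemma~\ref{lem:transfer}. The old exponentials are unchanged. The vector $x_{l,j}$ is replaced by an exponential whose frequency is asymptotic to the frequency assigned to $\zeta_{l,j}$. Thus the first new frequency tends to $+\infty$, and so does the ratio of each new frequency to the preceding new one. This gives (1) for all sufficiently late terms of the sequence in Lemma~\ref{lem:transfer}.

The strict inequalities \eqref{eq:newconstant} and \eqref{eq:capture} also persist for such terms. The first gives (2). The second gives (3), since $\dist(f,E+F)\le\dist(r,F)$, where $F$ is the span of the new exponentials.
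\end{proof}

\section{Assembling the basis and the conclusions}

\subsection{The induction}

\begin{proposition}\label{prop:basis}
Under the assumptions of Section~\ref{sec:signs} and \eqref{eq:R}, for every $\varepsilon>0$ there are $\lambda_n\in\Gamma$ satisfying \eqref{eq:growth} such that $(e_{\lambda_n})$ is a Schauder basis of $H$ with basis constant less than $1+\varepsilon$.
\end{proposition}

\begin{proof}
Choose $\alpha$ and positive numbers $\tau_k$ with $K_*\prod_k(1+\tau_k)<1+\varepsilon$. Take a countable complete set of exponentials, and list it as $f_1,f_2,\ldots$ so that each member appears infinitely often.

Start with $\lambda_1=0$. At stage $k$, do nothing if $f_k$ lies in the current span. Otherwise, apply Proposition~\ref{prop:stage} with $f=f_k$ and $\tau=\tau_k$. Every finite list obtained in this way has basis constant at most $K_*\prod_k(1+\tau_k)$.

The distance from a fixed target to the current span never increases. Each time that target is selected, its squared distance is multiplied by at most $1-\alpha/4$. Hence every target lies in the closed span of the chosen exponentials. These exponentials are therefore complete and, in particular, infinite in number. Together with the uniform bound on the basis constants, this proves the proposition.
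\end{proof}

\subsection{The middle-third measure and the general theorem}

Translating the measure multiplies each exponential by a unimodular constant. It therefore affects neither the basis property nor the basis constant. After passing to a subsequence, it also preserves \eqref{eq:W}.

If $\mu$ is symmetric about $0$, then all inner products of exponentials are real. In that case $e_t-P_Ee_t$ is a combination of exponentials with real coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
We work in the setting of Section~\ref{ss:integer}. By the preceding observation, each $r=e_t-P_Ee_t$ satisfies $r(-x)=\overline{r(x)}$. Proposition~\ref{prop:integer} thus gives \eqref{eq:R}. Apply Proposition~\ref{prop:basis} with $2\pi R_n$ in place of $R_n$, and put $k_n=\lambda_n/(2\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We take $\Gamma=\R$. The exponentials are complete by the Stone--Weierstrass theorem. If $\mu$ is symmetric, we translate its center to $0$. Then $z_n=0$ for all $n$, and Proposition~\ref{prop:real} gives \eqref{eq:R}. Proposition~\ref{prop:basis} finishes this case, including the bound on the basis constant.

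In general, translate $\mu$ so that $0$ is a limit point of $(z_n)$. If $J$ is unbounded, Proposition~\ref{prop:complex} gives \eqref{eq:R}, and Proposition~\ref{prop:basis} applies again.

Suppose finally that $J$ is bounded, and let $\check\mu$ be the reflection of $\mu$ in the origin. Then $\int|f|^2\,d\check\mu\le C'\int|f|^2\,d\mu$ for all finite combinations $f$ of exponentials. By uniform approximation, this holds for all continuous $f$, so $\check\mu\le C'\mu$. The symmetric measure $(\mu+\check\mu)/2$ therefore defines the same $L^2$ space, with an equivalent norm. It satisfies \eqref{eq:W}, and the basis constructed for it is a basis of $L^2(\mu)$.
\end{proof}

\subsection{Self-similar measures}

\begin{proof}[Proof of Theorem~\ref{thm:selfsimilar}]
The support of $\mu$ is compact and is mapped into itself by each $S_i$. If it were finite, an injective contraction would permute it, and it would be a single point. Thus the support is infinite, and so $|\widehat\mu(t)|<1$ for $t\ne0$.

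For $|t|\ge1$, iterate the identity $\widehat\mu(t)=\sum_ip_ie^{ia_it}\widehat\mu(r_it)$, stopping in each term when the argument first has modulus less than one. With $r_0=\min_i|r_i|$, this gives
\begin{equation}\label{eq:limsup}
\sup_{|t|\ge1}|\widehat\mu(t)|\le\max_{r_0\le|s|\le1}|\widehat\mu(s)|<1.
\end{equation}

Assume (1). By weak compactness, there are $t_k\to\infty$ such that $e_{t_k}\to\varphi$ weakly and $\int\varphi\,d\mu\ne0$. Let $\Pi\colon\{1,\ldots,N\}^{\mathbb N}\to\R$ be the coding map. It sends the Bernoulli measure with weights $p_i$ to $\mu$.

If a finite word $w'$ is a permutation of $w$, the corresponding compositions of the $S_i$ have the same ratio. Hence $\Pi(w'\omega)-\Pi(w\omega)$ does not depend on $\omega$. The functions $e_{t_k}(\Pi(w'\omega))$ and $e_{t_k}(\Pi(w\omega))$ of $\omega$ thus differ by a unimodular constant factor. Passing to weak limits, we find that $|\varphi\circ\Pi|$ is almost everywhere invariant under finite permutations of the coordinates. By the Hewitt--Savage zero--one law~\cite{HS}, $|\varphi|$ is constant. This constant is nonzero, and
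\[
\int|\varphi|^2\,d\mu=\lim_k\lim_l\widehat\mu(t_l-t_k)<1
\]
by \eqref{eq:limsup}. So \eqref{eq:W} holds, and Theorem~\ref{thm:general} gives (2).

Now suppose that $\widehat\mu$ tends to zero at infinity. Given $0<\eta<1/2$, choose $R_n\ge1$ such that $|\widehat\mu(t)|\le\eta2^{-n}$ whenever $|t|\ge R_n-1$. Let $(\lambda_n)$ satisfy \eqref{eq:growth}. Then
\[
|\ip{e_{\lambda_{n+1}}}{e_t}|\le\eta2^{-n}\qquad\text{for }t\in\{1,\lambda_1,\ldots,\lambda_n\}.
\]
The off-diagonal entries in each row of the Gram matrix of $(e_{\lambda_n})_{n\ge2}$ therefore have absolute sum at most $2\eta$. This matrix is thus bounded below by $1-2\eta$. If $Y$ is the closed span of these exponentials, it follows that
\[
\norm{P_Ye_t}\le\frac{\eta}{\sqrt{1-2\eta}}\qquad(t=0,1).
\]
For sufficiently small $\eta$, depending only on $\mu$, the space $Y$ meets the two-dimensional space $[e_0,e_1]$ only in $0$. Then $Y$ has codimension at least two, and $(e_{\lambda_n})_{n\ge1}$ is not complete. Hence (2) fails.
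\end{proof}

\end{document}
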